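\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MAV}{\textsc{Minimax Approval Voting}\xspace}
\newcommand{\CS}{\textsc{Closest String}\xspace}
\newcommand{\hamm}{\mathcal{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohs}{\mathcal{O}^\star}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Short Proofs for the Approximation and Parameterized\\ Complexity of Minimax Approval Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cygan, Kowalik, Soca{\l}a and Sornat proved that an $\Ohs(2^{o(d\log d)})$-time algorithm for \MAV, where $d$ is the allowed distance to the votes, would refute the Exponential Time Hypothesis. We prove this by one short reduction from satisfiability, without the Sparsification Lemma or any intermediate hardness theorem. We also give simpler proofs of their other two results, a parameterized approximation scheme and a PTAS with running time $n^{\Oh(\log(1/\epsilon)/\epsilon^2)}\poly(m)$. As by-products, the running time of the first scheme drops from $\Ohs((3/\epsilon)^{2d})$ to $\Ohs((4/\epsilon)^d)$, and the PTAS can be made deterministic.
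\end{abstract}

\section{Introduction}

In an approval election each of $n$ voters names a subset of $m$ candidates, and a committee of $k$ candidates has to be chosen. The minimax rule of Brams, Kilgour and Sanver~\cite{BKS} chooses the committee that is best for the least satisfied voter. Dissatisfaction is measured by the Hamming distance $\hamm(x,y)=|x\sd y|$.

An instance of \MAV consists of a multiset $S=\{s_1,\dots,s_n\}$ of subsets of $\{1,\dots,m\}$, called votes, and integers $k$ and $d$. A \emph{solution} is a $k$-element set within distance $d$ of every vote. The decision problem asks whether a solution exists, and the optimization problem asks for a solution for the least feasible $d$, denoted $\OPT$. Without the constraint on the size, this is \CS over the binary alphabet.

\paragraph{Previous results on \MAV}
LeGrand, Markakis and Mehta~\cite{LMM} gave a 3-approximation, Caragiannis, Kalaitzis and Markakis~\cite{CKM} a 2-approximation, and Byrka and Sornat~\cite{BS} the first PTAS. Misra, Nabeel and Singh~\cite{MNS} showed that the problem is $W[2]$-hard in $k$ and fixed-parameter tractable in $d$. As analysed in~\cite{CKSS}, their algorithm takes time $\Ohs(d^{2d})$, where $\Ohs$ hides polynomial factors. Cygan, Kowalik, Soca{\l}a and Sornat~\cite{CKSS} then proved a matching lower bound and complemented it with two algorithms:
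\begin{enumerate}
\item[(A)] there is no $\Ohs(2^{o(d\log d)})$-time algorithm under the Exponential Time Hypothesis (ETH), which says that for some $c>0$, \textsc{3-SAT} on $N$ variables has no $\Ohs(2^{cN})$-time algorithm;
\item[(B)] for $\epsilon\in(0,3)$, a randomized algorithm running in time $\Oh((3/\epsilon)^{2d}mn)$ finds, on a yes-instance, a committee within distance $(1+\epsilon)d$ of all votes;
\item[(C)] there is a randomized PTAS running in time $n^{\Oh(\log(1/\epsilon)/\epsilon^2)}\poly(m)$.
\end{enumerate}
The proofs in~\cite{CKSS} are the only earlier ones known to us.

\paragraph{Previous results on \CS}
Gramm, Niedermeier and Rossmanith~\cite{GNR} solve \CS in time $\Ohs(d^d)$. They start at an input string and repeatedly move one letter towards a string that is too far away. Ma and Sun~\cite{MS}, who change many letters at once, obtained time $\Ohs(2^{\Oh(d)})$ for fixed alphabets and a PTAS with exponent $\Oh(1/\epsilon^2)$. See Fischer and Habib~\cite{FH} for recent progress on the binary case. For unbounded alphabets, Lokshtanov, Marx and Saurabh~\cite{LMS} excluded time $\Ohs(2^{o(d\log d)})$ under ETH. The original proof of (A) rests on their framework.

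\paragraph{Our results}
We prove (A), (B) and (C) at full strength. The only outside theorem we need is that linear programs can be solved in polynomial time, and it is needed only for (C).

The known proof of the lower bound (A) has four stages: the Sparsification Lemma~\cite{IPZ}, a reduction to \textsc{3-Coloring}, a reduction to $k\times k$-\textsc{Clique}~\cite{LMS}, and a reduction to \MAV that creates exponentially many votes~\cite{CKSS}. We replace all four by one polynomial-time reduction, which is shorter than the last stage alone. Its ingredients are known; our contribution is that they suffice. Representing assignments to groups of variables by elements is taken from P\u{a}tra\c{s}cu and Williams~\cite{PW}, and groups of logarithmic size appear in~\cite{LMS,GW}. Votes of equal size are used to express a hitting condition in~\cite{CKSS} and, to our recollection, already in~\cite{MNS}. Padding sets with private elements is folklore.

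A recent preprint~\cite{ring} announces a refutation of the counting version of ETH, which would refute ETH as well. We have not checked it and do not use it. We state (A) as an implication between algorithms, which holds whatever the status of ETH. Since we do not sparsify, the implication also covers clauses of length $N^{1/3}$.

For (B), the algorithm of~\cite{CKSS} walks among committees by swapping two candidates at a time. Its analysis must count useful insertions and useful deletions separately. We walk among \emph{all} sets, as in~\cite{GNR}, and use a nearest committee only to select the vote to move towards. The key lemma then becomes one application of inclusion--exclusion.

For (C) we keep the LP rounding of~\cite{CKSS}, including its random variables. Its two probabilistic lemmas, each with a case distinction, are replaced by the identity $e+f+|e-f|=2\max(e,f)$ and one upper tail bound. Two remarks, which the proofs of (A)--(C) do not need, give an exact $\Ohs((2d)^d)$-time algorithm and a deterministic version of (C). The latter was asked for in~\cite{CKSS}.

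\paragraph{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:lb}, \ref{sec:pas} and~\ref{sec:ptas} prove (A), (B) and (C), respectively. Section~\ref{sec:further} lists open questions.

\section{Definitions and Preliminaries}\label{sec:prelim}

We identify binary strings of length $m$ with subsets of $[m]=\{1,\dots,m\}$ and write $\hamm(x,S)=\max_i\hamm(x,s_i)$. Any two finite sets satisfy
\begin{equation}\label{eq:ie}
 |x\sd y|=|x|+|y|-2|x\cap y|.
\end{equation}
A \emph{committee} is a $k$-element subset of $[m]$. Following~\cite{CKSS}, a \emph{$k$-completion} of $x$ is a committee $y$ obtained from $x$ by only adding or only deleting elements. Thus
\begin{equation}\label{eq:compl}
 \hamm(x,y)=\bigl||x|-k\bigr|\le\hamm(x,s)\qquad\text{for every committee } s.
\end{equation}

In the algorithms we assume $0\le k,d\le m$. We also assume $n\ge2$, since by~\eqref{eq:compl} a $k$-completion of a single vote is optimal. Finally, it is enough to treat $\epsilon\le2$. Indeed, if $s^*$ is a solution and $y$ is a $k$-completion of $s_1$, then, as observed in~\cite{LMM},
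\begin{equation}\label{eq:three}
 \hamm(y,s_i)\le\hamm(y,s_1)+\hamm(s_1,s^*)+\hamm(s^*,s_i)\le3d\qquad\text{for all } i.
\end{equation}

Section~\ref{sec:ptas} uses the Chernoff bound in the following form. We include its standard proof.

\begin{lemma}\label{lem:chernoff}
Let $Z$ be a sum of independent $0$-$1$ random variables, let $\mu\ge\E Z$ and $0<\delta\le1$. Then
\[
 \Pr[Z>\E Z+\delta\mu]\le\E\bigl[(1+\delta)^{Z-\E Z-\delta\mu}\bigr]\le\exp(-\delta^2\mu/3).
\]
\end{lemma}

\begin{proof}
The first inequality is Markov's. If the summands have means $p_j$, then $\E[(1+\delta)^Z]=\prod_j(1+\delta p_j)\le\exp(\delta\,\E Z)$. So the logarithm of the middle term is at most
\[
 (\delta-\ln(1+\delta))\,\E Z-\delta\mu\ln(1+\delta)\le\bigl(\delta-(1+\delta)\ln(1+\delta)\bigr)\mu\le-\delta^2\mu/3,
\]
where we used $2\delta/(2+\delta)\le\ln(1+\delta)\le\delta$.
\end{proof}

\section{A lower bound}\label{sec:lb}

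We reduce directly from satisfiability. One committee member will carry the values of $b$ variables.

\begin{lemma}\label{lem:red}
Let $\varphi$ be a CNF formula with $N$ variables and $M$ nonempty clauses of at most $q$ literals each, and let $b\ge1$ be an integer. In time $\poly(N,M,q,2^b)$ one can build an instance of \MAV with $d=\lceil N/b\rceil+q2^b-2$ that has a solution if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Split the variables into $k=\lceil N/b\rceil$ groups of size at most $b$. For every group and every truth assignment to that group, create a \emph{proper} candidate. Let $A_1,\dots,A_n$, where $n=k+M$, be the following sets:
\begin{itemize}
\item for each group, the set of its candidates;
\item for each clause, the set of candidates that make one of its literals true.
\end{itemize}
The $k$ group sets are disjoint. So a set of at most $k$ proper candidates meets them all exactly when it has one candidate from each group, that is, when it is an assignment to all the variables. It then meets the set of a clause exactly when it satisfies that clause.

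A clause involves at most $q$ groups, so $1\le|A_i|\le w:=q2^b$ for all $i$. Extend each $A_i$ to a vote $s_i$ of size exactly $w$, using new \emph{dummy} candidates that belong to no other vote. Put $d=k+w-2$. By~\eqref{eq:ie}, a committee $s$ has $\hamm(s,s_i)=k+w-2|s\cap s_i|$. Hence $s$ is a solution if and only if it meets every vote.

A satisfying assignment is therefore a solution. Conversely, given a solution, replace each of its dummies by an element of $A_i$, where $s_i$ is the only vote containing that dummy. The result is a set of at most $k$ proper candidates that meets every $A_i$, so it is a satisfying assignment.
\end{proof}

Choosing $b$ logarithmic gives (A).

\begin{theorem}\label{thm:lb}
Suppose that \MAV can be solved in time $2^{o(d\log d)}\poly(n,m)$. Then satisfiability of CNF formulas with $N$ variables and $M$ clauses of length at most $N^{1/3}$ can be decided in time $2^{o(N)}\poly(M)$. In particular, ETH fails.
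\end{theorem}

\begin{proof}
We may assume that $N\ge27$ and that no clause is empty. Apply Lemma~\ref{lem:red} with $q=\lfloor N^{1/3}\rfloor\ge3$ and $b=\lfloor\frac12\log_2N\rfloor$. Since $q2^b\le N^{5/6}$, the instance is built in time $\poly(N,M)$ and has $d=\Theta(N/\log N)$. Thus $d\log d=\Theta(N)$, and the assumed algorithm solves the instance in time $2^{o(N)}\poly(M)$.
\end{proof}

\section{Parameterized approximation scheme}\label{sec:pas}

Call a committee $y$ \emph{good} if $\hamm(y,S)\le(1+\epsilon)d$.

\begin{theorem}\label{thm:pas}
For every fixed $p\in(0,1)$ there is a randomized algorithm that, given $(S,k,d)$ and $\epsilon\in(0,2]$, returns a good committee or NO in time $\Oh((4/\epsilon)^d(d+1)mn)$. If a solution exists, it returns NO with probability at most $p$.
\end{theorem}

This implies (B). For $\epsilon\le2$ the ratio of our bound to that of (B) is $(d+1)(4\epsilon/9)^d=\Oh(1)$. For $2<\epsilon<3$ it suffices, by~\eqref{eq:three}, to test one $k$-completion of $s_1$ in time $\Oh(mn)$.

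The algorithm repeats the trial in Pseudocode~\ref{alg:trial}. As in~\cite{CKSS}, and in the spirit of Sch\"oning's walk for SAT~\cite{Sch}, we bound the probability that every step moves towards a fixed solution $s^*$.

\begin{algorithm}[ht]
\SetAlgorithmName{Pseudocode}{Pseudocode}{List of pseudocodes}
\DontPrintSemicolon
$x\gets s_1$\;
\For{$j=0,1,\dots,d$}{
 $y\gets$ any $k$-completion of $x$\;
 \lIf{$y$ is good}{\Return $y$}
 choose a vote $s_i$ with $\hamm(y,s_i)>(1+\epsilon)d$\;
 \lIf{$x\ne s_i$}{$x\gets x\sd\{a\}$ for a uniformly random $a\in x\sd s_i$}
}
\Return NO\;
\caption{One trial. The test is applied to $y$, but it is $x$ that moves.}\label{alg:trial}
\end{algorithm}

\begin{lemma}\label{lem:key}
Let $s^*$ be a solution, let $\hamm(x,s^*)\le d$ and let $\epsilon\ge0$. Suppose that a $k$-completion $y$ of $x$ has $\hamm(y,s_i)>(1+\epsilon)d$. Then $P=x\sd s_i$ and $R=x\sd s^*$ satisfy $|P|\le2d$ and $|P\cap R|>\epsilon d/2$.
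\end{lemma}

\begin{proof}
We have $|P\sd R|=\hamm(s_i,s^*)\le d$, so $|P|\le|R|+d\le2d$. By~\eqref{eq:ie} and~\eqref{eq:compl},
\[
 2|P\cap R|=|P|+|R|-|P\sd R|\ge\hamm(s_i,x)+\hamm(x,y)-d\ge\hamm(s_i,y)-d>\epsilon d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pas}]
Fix a solution $s^*$. Initially $\hamm(x,s^*)\le d$. While this holds, Lemma~\ref{lem:key} shows that each round either returns a good committee or, with conditional probability at least $\epsilon/4$, picks $a\in R$ and so decreases $\hamm(x,s^*)$ by one. At most $d$ consecutive decreases lead to $x=s^*$, and then the next round returns $y=s^*$. Hence a trial succeeds with probability at least $(\epsilon/4)^d$.

We run $\lceil(4/\epsilon)^d\ln(1/p)\rceil$ independent trials, each in time $\Oh((d+1)mn)$. They all fail with probability at most $p$.
\end{proof}

\begin{remark}\label{rem:branch}
The lemma also gives a deterministic algorithm for $\epsilon\in[0,2]$. Let $d\ge1$ (the case $d=0$ is trivial) and $t=\lfloor\epsilon d/2\rfloor+1$. Replace the random step as follows: give up if $|P|>2d$, and otherwise branch to $x\sd T$ for every $t$-element set $T\subseteq P$. Since $|P\cap R|\ge t$, some branch gets closer to $s^*$ by $t$ at every level until it returns a good committee. So depth $\lfloor d/t\rfloor$ suffices, and there are at most $\binom{2d}{t}^{d/t}\le(2\mathrm{e}d/t)^d$ leaves. For $\epsilon>0$ the running time is $\Ohs((4\mathrm{e}/\epsilon)^d)$. For $\epsilon=0$ we have $t=1$, and we obtain an exact algorithm running in time $\Ohs((2d)^d)$.
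\end{remark}

\section{A fast polynomial time approximation scheme}\label{sec:ptas}

For fixed $\epsilon$, Theorem~\ref{thm:pas} gives polynomial time when $d=\Oh(\log n)$. Larger distances are handled by randomized rounding, as in~\cite{CKSS}.

\begin{theorem}\label{thm:lp}
For every fixed $p\in(0,1)$ there is a randomized polynomial-time algorithm that, given $(S,k,d)$ and $\epsilon\in(0,2]$ with $d\ge36\ln n/\epsilon^2$, returns a good committee or NO. If a solution exists, it returns NO with probability at most $p$.
\end{theorem}

\begin{proof}
Use linear programming~\cite{Kar} to find $z\in[0,1]^m$ with
\[
 \sum_{j\in[m]}z_j=k,\qquad \sum_{j\in s_i}(1-z_j)+\sum_{j\notin s_i}z_j\le d\quad\text{for all } i.
\]
The indicator vector of a solution is feasible, so we return NO if there is no such $z$. Otherwise form a set $x$ by including each $j$ independently with probability $z_j$, and let $y$ be a $k$-completion of $x$.

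Put $E_i=|s_i\setminus x|$ and $F_i=|x\setminus s_i|$, and denote their deviations by $e_i=E_i-\E E_i$ and $f_i=F_i-\E F_i$. The constraints say that $\E|x|=k$ and $\E E_i+\E F_i\le d$. Since $|x|=|s_i|-E_i+F_i$, we have $|x|-k=f_i-e_i$. Therefore
\begin{equation}\label{eq:max}
 \hamm(y,s_i)\le E_i+F_i+\bigl||x|-k\bigr|\le d+e_i+f_i+|f_i-e_i|=d+2\max(e_i,f_i).
\end{equation}
By Lemma~\ref{lem:chernoff} with $\mu=d$ and $\delta=\epsilon/2$, each of the $2n$ deviations exceeds $\epsilon d/2$ with probability at most $\exp(-\epsilon^2d/12)\le n^{-3}$. So $y$ is good with probability at least $1-2n^{-2}\ge1/2$. We repeat the rounding $\lceil\log_2(1/p)\rceil$ times, and return a good committee if one appears and NO otherwise.
\end{proof}

Theorems~\ref{thm:pas} and~\ref{thm:lp} together give (C). For $\epsilon>1/2$ one runs the scheme below with $\epsilon=1/2$.

\begin{theorem}\label{thm:ptas}
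Fix $p\in(0,1)$. For every $\epsilon\in(0,1/2]$, a committee $y$ with $\hamm(y,S)\le(1+\epsilon)\OPT$ can be found with probability at least $1-p$ in time $n^{\Oh(\log(1/\epsilon)/\epsilon^2)}\poly(m)$.
\end{theorem}

\begin{proof}
For each $d=0,\dots,m$, apply Theorem~\ref{thm:pas} if $d<36\ln n/\epsilon^2$ and Theorem~\ref{thm:lp} otherwise. Output the best committee found. The run with $d=\OPT$ succeeds with probability at least $1-p$. Whenever Theorem~\ref{thm:pas} is applied we have $(4/\epsilon)^d\le n^{36\ln(4/\epsilon)/\epsilon^2}$, which gives the running time.
\end{proof}

\begin{remark}\label{rem:det}
Theorem~\ref{thm:ptas} also holds deterministically. We may take $1/\epsilon$ to be an integer. For small $d$ use Remark~\ref{rem:branch}. For large $d$ use the method of conditional expectations~\cite{Rag}, as follows. Let $Z$ range over the $2n$ variables $E_i,F_i$, and put
\[
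 t_Z=\lfloor\E Z+\epsilon d/2\rfloor+1,\qquad \Psi=\sum_Z(1+\epsilon/2)^{Z-t_Z}.
\]
Lemma~\ref{lem:chernoff} gives $\E\Psi\le2n\cdot n^{-3}<1$. For $j=1,\dots,m$ in turn, decide whether $j\in x$ so that the conditional expectation of $\Psi$ does not increase. This takes polynomial time, because by independence the conditional expectation of each term is an explicit product of $m+1$ rational numbers. At the end $\Psi<1$, so $Z<t_Z$ for every $Z$. Thus no deviation exceeds $\epsilon d/2$, and $y$ is good by~\eqref{eq:max}.
\end{remark}

\section{Further research}\label{sec:further}

The exponent in Theorem~\ref{thm:ptas} exceeds that of Ma and Sun~\cite{MS} for \CS by a factor of $\log(1/\epsilon)$. This factor comes entirely from the range $d=\Oh(\log n/\epsilon^2)$, and we do not know whether it can be removed. Also, the distance in Lemma~\ref{lem:red} grows with the length of the clauses. It would be interesting to find an equally direct reduction that keeps $d=\Oh(N/\log N)$ for clauses of arbitrary length.

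\end{document}
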